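# Control VAR without exogeneity: identifying the effects of systematic policy from untreated units

Claude

*Autonomous unpublished manuscript*

**Abstract.** The control VAR of Pala (2025) allows a policy to react to common trends, but it still needs policy surprises unrelated to the shocks of the treated unit. I show that this requirement can be dropped, even with one noisy control and a policy that has no shock of its own. Either of two restrictions on the untreated economy is enough. If the counterfactual cycle neither leads nor lags the controls, their growth over windows centred on the current date is a valid instrument. I derive the sharp identified set for the infinite sequence of dynamic effects and a necessary and sufficient condition for it to be a point. A confidence set has asymptotically exact coverage uniformly over all policy rules and approaches the identified set at the rate $T^{-1/2}$. If instead leads and lags are unrestricted and the trend is independent of the transitory components, the effects of every non-negative policy with short memory are identified, provided the policy covaries with the trend in the long run. Both results extend to a treated unit with a trend of its own.

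## 1 Introduction

How far would unemployment have risen had benefits not been extended? What does a stabiliser achieve when every one of its movements is a response to the economy? Can a policy be evaluated if it never surprises anyone?

Macroeconomists usually answer the last question in the negative. A policy that offsets shocks can look useless in a regression precisely because it works (Goldfeld and Blinder, 1972). The causal reading of VARs and local projections therefore rests on some part of the policy being as good as random, or on an outside instrument (Angrist, Jordà and Kuersteiner, 2018; Rambachan and Shephard, 2021). Such variation becomes scarce as policy becomes systematic (Ramey, 2016).

Pala (2025) removes one source of the difficulty. The control VAR (CVAR) subtracts a combination of untreated units from the outcome, which eliminates the common trends. It then assumes that the policy surprise is unrelated to the remaining counterfactual cycle. This is the hardest assumption to defend, since a regional government has every reason to respond to a recession that only its region suffers.

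This paper does without it. A common shock moves the policy, and the controls reveal how that shock would have travelled had the policy not moved. The reaction that biases a recursive VAR can thus serve as the source of identification. The obstacle is that a few controls measure the common shock with noise, and the same noise enters the cycle. I give two ways around it.

The first uses timing. Noise that reaches the units simultaneously creates covariances that are symmetric in leads and lags, whereas a causal effect runs only forwards. Theorem 1 shows exactly what this asymmetry identifies. With one control, the identified set is a point if the policy does not lead the control, and otherwise has dimension equal to the lead, measured by a winding number. Theorem 2 shows that absence of foresight is sufficient, and recovers the contribution of the policy to the propagation of common shocks without linearity. Theorem 4 gives a confidence set whose coverage does not depend on how the policy is chosen.

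The second uses the trend. Giving more weight to histories in which a control grows quickly for a long time changes the distribution of the trend and, in the limit, leaves that of the transitory components untouched. A single time series thereby contains a continuum of regimes with the same counterfactual covariances. A policy that cannot be negative must behave differently across them, and Theorem 3 shows that this identifies its effects.

Both arguments replace an assumption about the policymaker with one about the untreated economy. Neither follows from the assumptions of Pala (2025), and both can fail. They are, however, familiar from synthetic control (Abadie, Diamond and Hainmueller, 2010): apart from moment conditions, both hold when the idiosyncratic components are independent of each other and of the factors.

The closest methods for latent confounding keep a form of exogeneity or need a period free of the policy. Proxy methods require the policy to be exogenous given the confounder (Miao, Geng and Tchetgen Tchetgen, 2018; Freyaldenhoven, Hansen and Shapiro, 2019). Fry (2025) uses untreated units as instruments and Bai and Wang (2026) use them to estimate factors, in both cases with a long sample before adoption. Cavaliere, Fanelli and Mazzali (2026) use factors as instruments in the policy rule, in order to recover policy shocks. Hochsprung, Runge and Gerhardus (2025) need no controls, and obtain generic identification from a known graph for a finite-order VAR that includes the confounder. Table 1 compares the approaches.

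Several ingredients have earlier sources. Symmetry in time underlies some instruments of Griliches and Hausman (1986), symmetric difference-in-differences (Chabé-Ferret, 2015) and the imaginary coherency of Nolte et al. (2004). Anderson and Deistler (1984) and Anderson (1985) show that causality confines a dynamic errors-in-variables model to a finite-dimensional family. Their input is unrelated to the error of the output, which is the restriction I remove. The factorisation used for Theorem 1 is that of Basor and Ehrhardt (2004). Theorem 3 is related to identification through non-normality (Reiersøl, 1950; Tugnait and Ye, 1995), regimes (Rigobon, 2003), lower bounds (Mavroeidis, 2021) and non-linear first stages (Gao and Wang, 2023). It needs no observed exogenous variable or regime, and no equation for the policy.

**Table 1. Requirements of the approaches**

| | Policy may react to latent common shocks | Policy may react to own current shocks | No policy-free period needed | Transitory components unrestricted |
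|---|:-:|:-:|:-:|:-:|
| VAR with the policy first | × | × | ✓ | – |
| Synthetic control with instruments | ✓ | – | × | × |
| Proxies for the confounder | ✓ | × | ✓ | × |
| CVAR | ✓ | × | ✓ | ✓ |
| This paper | ✓ | ✓ | ✓ | × |

Sections 2 and 3 set up the problem. Section 4 gives the results on identification and inference, Section 5 the testable implications, and Section 6 the extension to a trend specific to the treated unit. Section 7 concludes, and the Appendix contains the proofs.

## 2 Causal framework

One unit receives a scalar policy $W_t$ and has outcome $Y^1_t$. The vector $Y^0_t$ collects the outcomes of $K\ge1$ controls. As an example, $W_t$ is the number of weeks of extended benefits in a state, $Y^1_t$ is its unemployment rate, and the controls are states without extensions. I write $L$ for the lag operator, $\Delta=1-L$, and $x_t=\Delta Y^0_t$ for the growth of the controls, with elements $x_{kt}$.

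Let $Y^1_t(w)$ be the potential outcome under the policy path $w$, so that $Y^1_t=Y^1_t(W)$. The effect of the policy relative to inaction is
$$D_t=Y^1_t-Y^1_t(0).$$
The *impulse causal effect* at horizon $h$ is the change in $Y^1_{t+h}(w)$ when $w_t$ rises by one and the rest of the path is held fixed (Rambachan and Shephard, 2021).

The assignment mechanism is left open. The policy may depend on present, past or anticipated shocks of any unit, and it may be a deterministic function of the outcomes.

Let $\ell^1$ denote the real absolutely summable sequences on the integers, and $\ell^1_+$ those that vanish at negative indices. I identify a sequence $f$ with the function $f(z)=\sum_jf_jz^j$ on the circle $|z|=1$.

## 3 Assumptions

The first four assumptions are essentially those of the CVAR, with exogeneity removed.

**Assumption 1 (Untreated controls).** The controls neither receive the policy nor are affected by it, and $Y^1_t(w)$ depends only on $w_s$, $s\le t$.

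**Assumption 2 (Common trends).** $Y^0_t=\Lambda F_t+v_t$ and $Y^1_t(0)=\lambda'F_t+e_t$, where $\Lambda$ is $K\times r$ of rank $r$, $\Delta F_t$ is stationary with non-singular long-run variance, and $e_t$ and $v_t$ are stationary.

**Assumption 3 (Additive effects).** $Y^1_t(w)=Y^1_t(0)+\sum_{j\ge0}\tau_jw_{t-j}$, with $\tau\in\ell^1_+$.

**Assumption 4 (Stationarity).** $(W_t,e_t,v_t',\Delta F_t')'$ is covariance stationary with absolutely summable autocovariances.

Choose $r$ controls with linearly independent loadings, and let $b$ be the vector supported on them with $\Lambda'b=\lambda$. The cycle and the counterfactual cycle are
$$G_t=Y^1_t-b'Y^0_t=G^0_t+\tau(L)W_t,\qquad G^0_t=e_t-b'v_t. \tag{1}$$
Since $\tau(L)W_t$ is stationary, $b$ is the unique cointegrating vector of $Y^1_t$ with those controls, however the policy is chosen. I therefore treat $G_t$ as observed. The object of interest is the sequence $\tau$ of impulse causal effects, which determines $D_t$ and the whole path $Y^1_t(0)$.

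The next two assumptions are alternatives, and no result uses both.

**Assumption 5 (Synchronous cycle).** $\operatorname{Cov}(\Delta G^0_t,x_{t-h})=\operatorname{Cov}(\Delta G^0_t,x_{t+h})$ for every $h\ge1$.

Without the policy, the gap between the state and its controls would neither lead nor lag the controls. This holds if $(e_t,v_t')'$ is uncorrelated with $\Delta F$ at all leads and lags and has symmetric autocovariance matrices. Mutually uncorrelated idiosyncratic components qualify, whatever their serial correlation. So does any number of mutually uncorrelated regional shocks, as long as each reaches the units it affects at the same time. The assumption fails, in general, if the state absorbs national shocks more slowly than the controls do.

**Assumption 6 (Independent trend).** For the first control, the process $(x_{1t},G^0_t)$ has the same law as
$$(N_t+\xi_t+\Delta\nu_t,\ \tilde N_t+\tilde\nu_t),$$
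where $(N_t,\tilde N_t)$, $\xi_t$ and $(\nu_t,\tilde\nu_t)$ are three mutually independent, strictly stationary processes with finite variances. The first is Gaussian, and $\xi_t$ and $\nu_t$ have finite exponential moments of every order.

Two cases are of interest. If $F$ is independent of $(e,v)$, take $\xi_t$ as the growth of the trend of the control, $\nu_t=v_{1t}$ and $\tilde\nu_t=G^0_t$. The components $e$ and $v$ may then depend on each other in any way. If the untreated economy is a Gaussian cointegrated VAR, only the first process is needed, and the units may respond to every shock at different speeds.

**Definition 1 (Identified set).** Under a given list of assumptions, the identified set consists of the $\tau'\in\ell^1_+$ for which $G_t-\tau'(L)W_t$ satisfies the conditions imposed on $G^0_t$.

No sequence outside this set can generate the data. Every sequence inside it does so, in the economy with effects $\tau'$ and with $e_t+(\tau-\tau')(L)W_t$ in place of $e_t$. The set is therefore sharp with respect to the entire distribution of the observations.

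## 4 Theorems

### 4.1 What the CVAR estimates without exogeneity

Let $u_t$ be the innovation of the policy in the VAR in $(W_t,G_t)$, and let $\psi_j$ be the response of the policy to it. By Pala (2025, Theorem 2), the response of the cycle is
$$\gamma_h=\sum_{j=0}^h\tau_j\psi_{h-j}+\frac{\operatorname{Cov}(G^0_{t+h},u_t)}{\operatorname{Var}(u_t)}. \tag{2}$$
Exogeneity sets the last term to zero. Some restriction has to take its place.

**Proposition 1 (Cases with no information).** The identified set is all of $\ell^1_+$ under Assumptions 1 to 4. The same is true when Assumption 6 is added, if $(G^0_t,x_{1t},W_t)$ is a Gaussian process, or if $(\nu_t,\tilde\nu_t,W_t)$ is strictly stationary and independent of the other two processes of that assumption.

**Example 1.** Let $Y^0_t=F_t+v_t$, $Y^1_t=F_t+e_t+\tau_0W_t$ and $\Delta F_t=\eta_t$, where $\eta$, $e$ and $v$ are independent white noises with unit variance. The policy $W_t=\eta_t+e_t$ responds to national and local shocks alike and has no shock of its own. The CVAR returns $\tau_0+\tfrac12$. Instrumenting the policy with $x_t$ returns $\tau_0-1$, because $v_t$ enters both the instrument and the cycle. But $v_t$ cancels from $Y^0_{t+1}-Y^0_{t-1}$, and
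$$\frac{\operatorname{Cov}(G_t,\,Y^0_{t+1}-Y^0_{t-1})}{\operatorname{Cov}(W_t,\,Y^0_{t+1}-Y^0_{t-1})}=\tau_0 .$$
The last equality survives any serial correlation in $v$, since $v_t$ has the same covariance with $v_{t+1}$ as with $v_{t-1}$.

### 4.2 Identification from a synchronous cycle

For $h\ge0$, define
$$Z_{t,h}=x_{t-h}+x_{t+h+1},\qquad\text{so that}\qquad \sum_{h=0}^{H-1}Z_{t,h}=Y^0_{t+H}-Y^0_{t-H}.$$

**Lemma 1 (Centred growth).** If $\operatorname{Cov}(G^0_t,x_{t-j})\to0$ as $|j|\to\infty$, Assumption 5 holds if and only if $\operatorname{Cov}(G^0_t,Z_{t,h})=0$ for every $h\ge0$.

The effects therefore solve the infinite system $A\tau=m$, where
$$m_h=\operatorname{Cov}(G_t,Z_{t,h}),\qquad (A\delta)_h=\operatorname{Cov}(\delta(L)W_t,Z_{t,h}),\quad \delta\in\ell^1_+ .$$
I write $m^k$ and $A_k$ for the parts that concern control $k$. Whether the solution is unique depends on the observable cross-spectra
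$$\sigma_k(z)=\sum_{j}\operatorname{Cov}(W_t,x_{k,t-j})\,z^j .$$
Controls $k$ and $l$ are *out of phase* if $\sigma_k(z)\overline{\sigma_l(z)}$ is not real at some point of the circle.

**Definition 2 (Delay).** If $\sigma_k$ has no zero on the circle, the delay $\kappa_k$ is the number of times it winds anticlockwise around the origin. More generally, $\sigma_k$ is *regular* if $\sigma_k=p\,\tilde\sigma$, where $\tilde\sigma\in\ell^1$ has no zero on the circle and
$$p(z)=(1-z)^{n_1}(1+z)^{n_2}\prod_{i=1}^{n_3}(1-2z\cos\omega_i+z^2),\qquad 0<\omega_i<\pi .$$
The delay is then $\kappa_k=\tilde\kappa+\lfloor n_1/2\rfloor+\lceil n_2/2\rceil+n_3$, where $\tilde\kappa$ is the winding number of $\tilde\sigma$.

If the policy copies the growth of the control $j$ periods later, the delay is $j$. A negative delay means that the policy moves ahead of the control.

Let $P$ delete the negative powers of $z$, and let $J$ be the reflection $(Jf)_j=f_{-j-1}$. When $\sigma_k$ has no zero it factors as
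$$\sigma_k(z)=z^{\kappa_k}g(z)\rho(z),\qquad g,\ 1/g\in\ell^1_+,\qquad \rho(z)=\rho(1/z)>0, \tag{3}$$
by Lemma 2 in the Appendix.

**Theorem 1 (Sharp identification).** Let Assumptions 1 to 5 hold.

(a) The identified set is $\tau+\ker A$. It is all of $\ell^1_+$ if every $\sigma_k$ is identically zero.

(b) If two controls are out of phase, $\tau$ is identified.

(c) If no two controls are out of phase and some $\sigma_k$ is regular, the identified set is an affine space of dimension $\max(-\kappa_k,0)$.

(d) If $\sigma_k$ has no zero on the circle and $\kappa_k\ge0$, then
$$\tau(z)=\frac{1}{z^{\kappa_k}g(z)}\,P\!\left[\frac{m^k+Jm^k}{\rho}\right](z). \tag{4}$$

When covariances decay geometrically, as in every stable VARMA, each $\sigma_k$ is analytic near the circle and is either zero or regular. The theorem then covers every case: *the dynamic effects are identified if and only if two controls are out of phase, or the policy is correlated with some control and does not lead it.* Even when identification fails, one correlated control reduces an infinite-dimensional ambiguity to a finite-dimensional one. None of these conditions involves the reaction of the policy to $G^0_t$.

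Identification also follows from a restriction on what the policymaker knows. Write
$$x_{kt}-\mathbb E x_{kt}=a(L)\eta_t+\zeta_t,\qquad a,\ 1/a\in\ell^1_+,$$
where $\eta_t$ is white noise with unit variance. A process $U_t$, jointly stationary with $(\eta_t,\zeta_t)$, has *no foresight* if it is uncorrelated with $\eta_{t+j}$ for every $j\ge1$ and with $\zeta_s$ for every $s$.

**Theorem 2 (Policies without foresight).** Let Assumptions 1, 2, 4 and 5 hold.

(a) Under Assumption 3, if $W_t$ has no foresight and is correlated with $\eta_{t-j}$ for some $j$, then $\tau$ is identified.

(b) Without Assumption 3, if $D_t$ has no foresight, its responses $d_j=\operatorname{Cov}(D_t,\eta_{t-j})$ are
$$d(z)=a(z)\,P\!\left[\frac{m^k+Jm^k}{|a|^2}\right](z).$$

One can take $\zeta_t=0$ and let $\eta_t$ be the univariate innovation of the control. No foresight then means that the policy does not Granger-cause the control. Alternatively, let the trends be random walks with independent increments, let $a\eta_t$ be the growth of the trend of control $k$, and let $\zeta_t=\Delta v_{kt}$. Every stationary rule that depends on current and past trend shocks, and on variables independent of $(F,v)$, then has no foresight. In both cases $a$ is identified from the control alone, in the second as its long-run standard deviation.

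Part (b) measures how the policy alters the response of the treated unit to a common shock, compared with inaction. The effect may be non-linear or depend on the state of the economy.

### 4.3 Identification from an independent trend

I now allow arbitrary leads and lags among the untreated units. For $M\ge1$, let
$$S_M=\sum_s\phi_M(s)\,x_{1s},\qquad \phi_M(s)=\max(1-|s|/M,\,0).$$
This is the average level of the control over periods $0,\dots,M-1$ minus its average over the previous $M$ periods. Let $\mathbb E_{\theta,M}$ and $\operatorname{Cov}_{\theta,M}$ refer to the law of the data reweighted by $e^{\theta S_M}/\mathbb E e^{\theta S_M}$. Both are determined by the distribution of the observations.

**Assumption 7 (Short memory).** For every $\bar\theta$ there is a sequence $c\in\ell^1$ such that $|\operatorname{Cov}_{\theta,M}(W_t,x_{1s})|\le c_{t-s}$ for all $t$, $s$, $M$ and $|\theta|\le\bar\theta$.

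This condition concerns observed variables only. The Appendix verifies it in linear economies with light-tailed independent shocks, for bounded rules with finite memory and for censored linear rules with contracting feedback. These rules may load on the current shocks of the treated unit.

**Theorem 3 (Non-negative policies).** Let Assumptions 1 to 4 and 6 hold, let $W_t\ge0$, and let $\sigma_1(1)\ne0$.

(a) The cumulative effect $\sum_j\tau_j$ is identified.

(b) Under Assumption 7, the whole sequence $\tau$ is identified.

The number $\sigma_1(1)$ is the long-run covariance between the policy and the growth of the control. For a dummy, a transfer or a number of weeks of benefits, relevance can thus be checked from second moments, although identification uses more than second moments. Proposition 1 shows that neither the sign restriction nor the reaction to the trend can simply be omitted.

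The argument has three steps. The weights $\phi_M$ change slowly, so the transitory part of the control almost cancels from $S_M$, and reweighting leaves the covariances of $G^0_t$ with the control unchanged in the limit. If two sequences of effects were both compatible with the data, the covariances of the policy with the control would be unchanged too. The mean of the policy would then tend to $\mathbb EW_t+\theta\sigma_1(1)$, which is negative for some $\theta$.

### 4.4 Bounds

A researcher who doubts Assumption 5 can limit the asymmetry without excluding it, as Rambachan and Roth (2023) do for parallel trends. Consider one control with zero delay, and write (4) as $\tau=Rm$.

**Proposition 2 (Bounds).** Let Assumptions 1 to 4 hold with $K=1$, let $\sigma_1$ have no zero on the circle, and let $\kappa_1=0$. If $|\operatorname{Cov}(G^0_t,Z_{t,h})|\le\epsilon_h$ for a given $\epsilon\in\ell^1_+$, the identified set for $\tau_j$ is the interval with centre $(Rm)_j$ and radius $\sum_h|R_{jh}|\epsilon_h$.

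The operator $R$ is bounded on $\ell^1_+$, so a small violation produces a small bias. The asymmetries between pairs of controls, which are observed, suggest a scale for $\epsilon$.

### 4.5 Estimation and inference

Inference should not depend on the unknown rule or on the strength of the instruments. I follow Anderson and Rubin (1949) in testing each candidate $\tau'$, and Ibragimov and Müller (2010) and Canay, Romano and Shaikh (2017) in comparing blocks of the sample. No lag order is chosen. The candidates belong to
$$\mathcal T=\Big\{\tau':\sum_{j\ge0}(1+j)|\tau'_j|\le B\Big\}$$
for a given $B$, and sequences are measured by $\|f\|_*^2=\sum_j(1+|j|)^{-2}|f_j|^2$. The sample is $(G_t,W_t,x_t)$, $t=1,\dots,T$.

*Step 1.* Compute $G_t(\tau')=G_t-\sum_{j=0}^{t-1}\tau'_jW_{t-j}$.

*Step 2.* Take a fixed number $q\ge2$ of consecutive blocks $I_1,\dots,I_q$ of length $n=\lfloor T/q\rfloor$. Within each block, let $\hat Z_{t,h}$ be $Z_{t,h}$ minus its average over the dates at which it is observed, and zero at the other dates. Put $\hat Z_t=(\hat Z_{t,h})_{h\ge0}$.

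*Step 3.* Compute $\hat\mu_i(\tau')=n^{-1}\sum_{t\in I_i}G_t(\tau')\hat Z_t$.

*Step 4.* Let $\hat p(\tau')$ be the share of the sign vectors $s\in\{-1,1\}^q$ for which
$$\Big\|\sum_is_i\hat\mu_i(\tau')\Big\|_*\ge\Big\|\sum_i\hat\mu_i(\tau')\Big\|_* .$$
For $\alpha\in(0,1)$ a multiple of $2^{1-q}$, report $\mathcal C_T=\{\tau'\in\mathcal T:\hat p(\tau')>\alpha\}$.

I call a process *weakly dependent* if it is strictly stationary and, for some $\beta>1$, has finite moments of order $4\beta$ and strong mixing coefficients with $\sum_jj^2\alpha_j^{1-1/\beta}<\infty$.

**Theorem 4 (Inference for every policy rule).** Let Assumptions 1 to 3 and 5 hold with $\tau\in\mathcal T$. Let $(G^0_t,x_t')'$ be weakly dependent, and let some element of some product $(G^0_t-\mathbb EG^0_t)(Z_{t,h}-\mathbb EZ_{t,h})$ have positive long-run variance.

(a) For a given law of $(G^0,x)$, $\mathbb P(\tau\in\mathcal C_T)\to1-\alpha$, uniformly over $\tau\in\mathcal T$ and over all policy processes with $\sup_{t\le0}\mathbb EW_t^2\le B$.

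(b) If $(W_t,G^0_t,x_t')'$ is weakly dependent and some $\sigma_k$ has no zero on the circle, then
$$\sup_{\tau'\in\mathcal C_T}\ \inf_{\delta\in\ker A}\|\tau'-\tau-\delta\|_*=O_p(T^{-1/2}).$$
In particular, when $\tau$ is identified, the projection of $\mathcal C_T$ on each $\tau_h$ has length $O_p(T^{-1/2})$.

(c) If $\mathbb Ex_t=0$, the coverage and the rate are unchanged when $b$ is replaced by an estimator with error $o_p(T^{-1/2})$.

Part (a) restricts only the values of the policy before the sample. Within the sample the policy may be non-stationary, change rule or depend on future shocks. Under the conditions of part (b), least squares in levels on the $r$ chosen controls estimates $b$ with error $O_p(T^{-1})$ (Stock, 1987), so part (c) applies to it.

Under Assumption 6, an estimator comes from the first derivative of the reweighting. For $U\in\{G,W\}$, let $\Omega^U_j$ be the long-run covariance between $(U_t-\mathbb EU_t)(x_{1,t-j}-\mathbb Ex_{1t})$ and $x_{1t}$. Let $\hat\Omega^U_j$ be its kernel estimator with the Bartlett weights $\phi_M$.

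**Proposition 3 (Estimation under an independent trend).** Let Assumptions 1 to 4 and 6 hold, with $\tau_j=0$ for $j>\bar h$. Let $(W_t,G^0_t,x_{1t})$ be weakly dependent with finite moments of order $8\beta$. Suppose that the matrix $(\Omega^W_{j-i})_{j\in\mathcal J,\,0\le i\le\bar h}$ has full column rank for a finite set $\mathcal J$. With $M$ of order $T^{1/3}$, the regression of $\hat\Omega^G_j$ on $(\hat\Omega^W_j,\dots,\hat\Omega^W_{j-\bar h})$ over $j\in\mathcal J$ estimates $\tau$ with error $O_p(T^{-1/3})$.

The rank condition asks that the sensitivity of the policy to the control vary, to first order, with the prevailing rate of growth. Theorem 3 does not require it.

## 5 Testing the design

Assumption 5 restricts the data when the system $A\tau=m$ has equations to spare. With one control, the delay counts them.

**Proposition 4 (Testable implications).** Let Assumptions 1 to 4 hold.

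(a) Let $K=1$, let $\sigma_1$ have no zero on the circle, and let $\kappa_1\ge0$. The data are compatible with Assumption 5 if and only if the coefficients of $z^0,\dots,z^{\kappa_1-1}$ in $(m+Jm)/\rho$ are zero.

(b) The test that rejects when $\mathcal C_T$ is empty has asymptotic level at most $\alpha$ under the conditions of Theorem 4(a). If $(W_t,G^0_t,x_t')'$ is weakly dependent, $\tau\in\mathcal T$, and no $\tau'\in\mathcal T$ solves $A\tau'=m$, the test rejects with probability approaching one.

With one control and zero delay the assumption cannot be tested. Whenever $\tau$ is identified, however, so is the last term of (2). The bias that Pala (2025) assumes away or bounds then becomes a quantity that can be estimated.

## 6 A treated unit with a trend of its own

Cointegration with the controls is often doubtful, and the CVAR in changes then needs weights that reproduce the loadings of the treated unit. In this section I replace Assumptions 2 and 4 with the following condition.

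**Assumption 8 (Stationary changes).** For a fixed vector $b$, possibly zero, and $G^0_t=Y^1_t(0)-b'Y^0_t$, the process $(W_t,\Delta G^0_t,x_t')'$ is covariance stationary with absolutely summable autocovariances.

**Theorem 5 (Identification and inference in changes).** Let Assumptions 1, 3 and 8 hold.

(a) Under Assumption 5 the identified set is still $\tau+\ker A$, and Theorems 1(b), 1(c) and 2(a) continue to hold.

(b) Assumption 5 holds for every $b$ if $(\Delta Y^1_t(0),x_t')'=\sum_{i=1}^{\bar r}\lambda_if_{it}$, where the $\lambda_i$ are fixed vectors and the scalar stationary processes $f_{it}$ are mutually uncorrelated at all leads and lags.

(c) Theorem 3(b) holds if Assumption 6 is imposed on $(x_{1t},\Delta G^0_t)$.

(d) Build $\mathcal C_T$ from $\Delta G_t(\tau')$ and the instruments $x_{t-h}-x_{t+h}$, $h\ge1$, and impose the conditions of Theorem 4 on $\Delta G^0_t$ and these instruments. The coverage in Theorem 4(a) is unchanged. Under the conditions of Theorem 4(b), each projection has length $O_p(T^{-1/2})$ if $\kappa_k\ge1$, or if $\tau$ is identified and the candidates are restricted to a known finite length.

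In part (b) the number of components, common or idiosyncratic, is arbitrary, and each may have a stochastic trend in levels. One control can then suffice although it cannot span the factors, and no weights have to be estimated. When $\kappa_k=0$ and the lag is infinite, the level of $\tau$ may be fixed only by its decay at long horizons, and I claim no rate.

## 7 Conclusions

Untreated units can replace exogenous variation in a policy. When the counterfactual cycle is synchronous with the controls, the phase of an observable cross-spectrum decides whether the dynamic effects are identified, and inference is valid whatever the rule. When the trend is independent of the transitory components, a lower bound on the policy takes the place of synchrony.

The results are theoretical, and I have not examined their performance in samples of macroeconomic length. The conditions of Theorem 3 are sufficient but not shown to be necessary, and the rate in Proposition 3 is not claimed to be the best possible.

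## Appendix. Proofs of the main results

Throughout, $C$ denotes a constant that does not depend on dates, lags or the sample size. I use two classical facts.

- **(F1)** A non-zero element of $\ell^1_+$ is non-zero almost everywhere on the circle (Rudin, 1987, Theorem 17.18).
- **(F2)** If $f\in\ell^1$ has no zero on the circle, then $1/f\in\ell^1$. If its winding number is also zero, it has a logarithm with absolutely summable Fourier coefficients (the Wiener–Lévy theorem; Krein, 1958).

**Proof of Proposition 1.** For any $\tau'$, let $\delta=\tau-\tau'$. The process $e_t+\delta(L)W_t$ satisfies Assumptions 2 and 4. In the Gaussian case, $(x_{1t},G^0_t+\delta(L)W_t)$ is Gaussian and satisfies Assumption 6. In the last case, replace $\tilde\nu_t$ with $\tilde\nu_t+\delta(L)W_t$. $\square$

**Proof of Lemma 1.** Let $U_t$ be jointly stationary with $x_t$, let $c_j=\operatorname{Cov}(U_t,x_{t-j})$, and let $y_h=\operatorname{Cov}(U_t,Z_{t,h})=c_h+c_{-h-1}$. For $h\ge1$,
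$$\operatorname{Cov}(\Delta U_t,x_{t-h}-x_{t+h})=(c_h-c_{h-1})-(c_{-h}-c_{-h-1})=y_h-y_{h-1}. \tag{5}$$
With $U=G^0$, Assumption 5 says that $y_h$ is constant. Since $y_h\to0$, this is equivalent to $y=0$. $\square$

The covariances $\operatorname{Cov}(\delta(L)W_t,x_{k,t-j})$ are the coefficients of $\delta\sigma_k$. Hence
$$A_k\delta+JA_k\delta=\delta\sigma_k+J(\delta\sigma_k). \tag{6}$$
Note that $(Jf)(z)=z^{-1}f(1/z)$, so $J(\rho f)=\rho Jf$ whenever $\rho(z)=\rho(1/z)$.

**Lemma 2 (The operator $A_k$).** Let $\sigma_k=p\tilde\sigma$ be regular.

(a) $\tilde\sigma=z^{\tilde\kappa}g\rho$, with $g,1/g\in\ell^1_+$, $\rho,1/\rho\in\ell^1$ and $\rho(z)=\rho(1/z)>0$.

(b) $\dim\ker A_k=\max(-\kappa_k,0)$.

(c) Let $p=1$. For $y\in\ell^1_+$, put $u=(y+Jy)/\rho$ and $Ry=g^{-1}P[z^{-\kappa_k}Pu]$. If $\kappa_k\ge0$, then $RA_k=I$, and $y$ is in the range of $A_k$ if and only if $u_0=\dots=u_{\kappa_k-1}=0$. If $\kappa_k\le0$, then $A_kR=I$.

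(d) If $p=1$ and $\sum_j|j|\,|\operatorname{Cov}(W_t,x_{t-j})|<\infty$, then $A$, $R$ and multiplication by $1/g$ and $1/\rho$ are bounded in the norm $\|\cdot\|_*$.

**Proof.** (a) By (F2), $z^{-\tilde\kappa}\tilde\sigma=\pm\exp\sum_jc_jz^j$ with $\sum|c_j|<\infty$, where the sign is that of $\tilde\sigma(1)$. Choose the logarithm that is real at $z=1$. Since $\tilde\sigma$ has real coefficients, so does this logarithm. Take
$$g=\pm\exp\Big(c_0+\sum_{j\ge1}(c_j-c_{-j})z^j\Big),\qquad \rho=\exp\sum_{j\ge1}c_{-j}(z^j+z^{-j}).$$

(b) Let $f=z^{\tilde\kappa}pg\delta$. By (6), $A_k\delta=0$ if and only if $f_j=-f_{-j-1}$ for every $j$. Since $f_j=0$ for $j<\tilde\kappa$, this forces $f_j=0$ for $j\ge-\tilde\kappa$. If $\tilde\kappa\ge0$, then $f=0$ and $\delta=0$.

If $\tilde\kappa=-l<0$, the condition says that $f$ lies in the span of $z^j-z^{-j-1}$, $0\le j<l$. Equivalently,
$$f=(1-z^{-1})\,Q(z+z^{-1})$$
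for a real polynomial $Q$ of degree less than $l$. Such an $f$ comes from some $\delta\in\ell^1_+$ if and only if $p$ divides the polynomial $z^lf$. Divisibility is necessary because $g\delta$ is bounded on the circle, and sufficient because $1/g\in\ell^1_+$.

Now $z+z^{-1}\mp2$ has a double zero at $z=\pm1$, and $z+z^{-1}-2\cos\omega$ has simple zeros at $e^{\pm i\omega}$ for $0<\omega<\pi$. So divisibility means that $Q$ vanishes to order at least $\lfloor n_1/2\rfloor$ at $2$, to order at least $\lceil n_2/2\rceil$ at $-2$, and at the $n_3$ points $2\cos\omega_i$, counted with multiplicity. These polynomials form a space of dimension $\max(-\kappa_k,0)$.

(c) By (6), $A_k\delta=y$ if and only if $f+Jf=u$, with $f=z^{\kappa_k}g\delta$. Since $Ju=u$, we have $u=Pu+JPu$. If $\kappa_k\ge0$, then $f$ has no negative powers and the equation is equivalent to $f=Pu$, which gives both claims. If $\kappa_k\le0$, the choice $\delta=Ry$ gives $f=Pu$, which solves the equation.

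(d) A shift by $j$ places has norm at most $1+|j|$ for $\|\cdot\|_*$. Multiplication by any $f$ with $\sum(1+|j|)|f_j|<\infty$ is therefore bounded, and so are $P$ and $J$. This covers $A$. The logarithm in (a) has derivative $\sigma_k'/\sigma_k-\kappa_k/z\in\ell^1$, so $\sum(1+|j|)|c_j|<\infty$. Sequences with this property form a Banach algebra, which thus contains $1/g$ and $1/\rho$. $\square$

**Proof of Theorem 1.** Part (a) follows from Lemma 1, applied to $G_t-\tau'(L)W_t=G^0_t+(\tau-\tau')(L)W_t$.

For $f\in\ell^1$ and $|z|=1$ we have $Jf=\bar z\bar f$, and so $(1-z)(f+Jf)=2i\operatorname{Im}[(1-z)f]$. By (6),
$$A_k\delta=0\iff(1-z)\delta(z)\sigma_k(z)\text{ is real on the circle}. \tag{7}$$

(b) If $A\delta=0$, then $|1-z|^2|\delta|^2\sigma_k\bar\sigma_l$ is real by (7). By continuity, $\sigma_k\bar\sigma_l$ is not real on some arc. Thus $\delta$ vanishes on that arc, and $\delta=0$ by (F1).

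(c) The function $\sigma_k$ has finitely many zeros, and away from them $\sigma_l/\sigma_k$ is real for every $l$. By (7), $A_k\delta=0$ implies $A_l\delta=0$. Hence $\ker A=\ker A_k$, and Lemma 2(b) applies.

(d) Apply Lemma 2(c) to $A_k\tau=m^k$. $\square$

**Proof of Theorem 2.** Let $U_t$ have no foresight. Put $d_j=\operatorname{Cov}(U_t,\eta_{t-j})$ and $y_h=\operatorname{Cov}(U_t,x_{k,t-h}+x_{k,t+h+1})$. The sequence $d$ vanishes for $j<0$ and is square summable by Bessel's inequality. The covariances $\operatorname{Cov}(U_t,x_{k,t-j})=\sum_ia_id_{j+i}$ have generating function $d\bar a=|a|^2\,d/a$. Hence, in $L^2$ of the circle,
$$\frac{y+Jy}{|a|^2}=\frac da+J\frac da .$$
Since $d/a$ has no negative powers, $d=a\,P[(y+Jy)/|a|^2]$.

For (b), take $U=D$, for which $y=m^k$ by Lemma 1. For (a), let $\delta\in\ker A$ and take $U=\delta(L)W$. Then $y=0$, so $d=0$. But $d=\delta c$, where $c\ne0$ is the response of $W$ to $\eta$, and (F1) gives $\delta=0$. $\square$

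**Lemma 3 (Reweighting).** Under Assumption 6, for each $\theta$ and as $M\to\infty$,
$$\sup_{t,s}\big|\operatorname{Cov}_{\theta,M}(G^0_t,x_{1s})-\operatorname{Cov}(G^0_t,x_{1s})\big|\to0, \tag{8}$$
$$\sup_t\big|\mathbb E_{\theta,M}G^0_t-\mathbb EG^0_t-\theta\operatorname{Cov}(G^0_t,S_M)\big|\to0. \tag{9}$$

**Proof.** The variable $S_M$ is a sum of three independent terms, one for each process in Assumption 6. The weight therefore factors, and the three processes remain independent after reweighting. The Gaussian process keeps its covariances, and the mean of $\tilde N_t$ moves by $\theta\operatorname{Cov}(\tilde N_t,S_M)$. The process $\xi$ does not enter $G^0_t$.

Summation by parts shows that the third term of $S_M$ is
$$V_M=\frac1M\sum_{s=0}^{M-1}\nu_s-\frac1M\sum_{s=-M}^{-1}\nu_s .$$
By the mean ergodic theorem the two averages have the same limit in $L^2$, so $V_M\to0$ in $L^2$. By the inequalities of Cauchy–Schwarz and Jensen, $\mathbb Ee^{cV_M}\le(\mathbb Ee^{2c\nu_0}\,\mathbb Ee^{-2c\nu_0})^{1/2}$ for every real $c$. Uniform integrability then gives $V_M\to0$ and $e^{\theta V_M}/\mathbb Ee^{\theta V_M}\to1$ in $L^3$.

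The variables $\tilde\nu_t$, $\Delta\nu_s$ and $\tilde\nu_t\Delta\nu_s$ are bounded in $L^{3/2}$ uniformly in $t$ and $s$. By Hölder's inequality, their reweighted means converge uniformly to their original means. This proves (8). Together with $\sup_t|\operatorname{Cov}(\tilde\nu_t,V_M)|\to0$, it proves (9). $\square$

**Proof of Theorem 3.** Let $\tau'$ belong to the identified set and put $\delta=\tau-\tau'$. Lemma 3 applies both to $G^0_t$ and to $G^0_t+\delta(L)W_t$, with the same reweighting. By subtraction, (8) and (9) hold with $\delta(L)W_t$ in place of $G^0_t$. The series $\delta(L)W_t$ converges in $L^2$, while $x_{1s}$ and the weight have moments of every order, so reweighted means and covariances can be computed term by term.

Fix $\theta^*$ with $\mathbb EW_0+\theta^*\sigma_1(1)<0$.

(a) Suppose that $\delta(1)\ne0$, and choose $\epsilon\in(0,\pi)$ such that $\delta(e^{i\omega})\ne0$ for $|\omega|\le\epsilon$. The function $\chi(e^{i\omega})=\max(1-|\omega|/\epsilon,0)$ has non-negative Fourier coefficients $\chi_j$ that sum to one. Let $\varrho$ be a smooth even function of $\omega$ that is zero for $|\omega|\le\epsilon$ and positive elsewhere on the circle. By (F2),
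$$u=\frac{\chi\bar\delta}{|\delta|^2+\varrho}\in\ell^1,\qquad u\delta=\chi .$$
Thus $\chi(L)W_t=u(L)\delta(L)W_t$. Because (9) is uniform in $t$,
$$\mathbb E_{\theta^*,M}[\chi(L)W_0]-\mathbb EW_0-\theta^*\operatorname{Cov}(\chi(L)W_0,S_M)\to0 .$$
The covariance tends to $\sigma_1(1)$ by dominated convergence. The first term therefore has a negative limit, although $\chi(L)W_0\ge0$. Hence $\delta(1)=0$.

(b) Suppose that $\delta\ne0$.

*Step 1 (the covariances of the policy do not change).* Fix $\theta$ and $s$, and let
$$y^M_t=\operatorname{Cov}_{\theta,M}(W_t,x_{1s})-\operatorname{Cov}(W_t,x_{1s}).$$
By Assumption 7, $|y^M_t|\le2c_{t-s}$, so the sequences $y^M$ lie in a compact subset of $\ell^1$. By (8), every limit point $y$ satisfies $\delta(z)y(z)=0$, and $y=0$ by (F1). Hence $y^M\to0$.

*Step 2 (the mean of the policy is affine).* By Step 1 and dominated convergence,
$$\frac{\partial}{\partial\theta}\mathbb E_{\theta,M}W_0=\sum_s\phi_M(s)\operatorname{Cov}_{\theta,M}(W_0,x_{1s})\to\sigma_1(1)$$
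for every $\theta$. The derivative is bounded by $\sum_jc_j$ for $|\theta|\le|\theta^*|$. Integrating from $0$ to $\theta^*$ gives $\mathbb E_{\theta^*,M}W_0\to\mathbb EW_0+\theta^*\sigma_1(1)<0$, which contradicts $W_0\ge0$. $\square$

**Sufficient conditions for Assumption 7.** Let $x_{1t}=\mu+\sum_{j\ge0}a_j'\varepsilon_{t-j}$, with $\sum|a_j|<\infty$ and i.i.d. vectors $\varepsilon_t$ that have exponential moments of every order. Let $W_t=w(\varepsilon_t,\varepsilon_{t-1},\dots)$ be square integrable. Suppose that replacing $\varepsilon_{t-j}$ with $\varepsilon'$ changes $w$ by at most $c_j(1+|\varepsilon_{t-j}|+|\varepsilon'|)$, where $c\in\ell^1_+$.

After reweighting, the shocks are still independent, and each is exponentially tilted by a vector of norm at most $|\theta|\sum|a_j|$. Their second moments are therefore bounded uniformly in the date, in $M$ and in $|\theta|\le\bar\theta$. Let $W_t'$ be the policy with $\varepsilon_u$ replaced by an independent copy $\varepsilon'_u$. Then
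$$|\operatorname{Cov}_{\theta,M}(W_t,\varepsilon_u)|=\tfrac12\big|\mathbb E_{\theta,M}(W_t-W_t')(\varepsilon_u-\varepsilon_u')\big|\le Cc_{t-u}.$$
So $|\operatorname{Cov}_{\theta,M}(W_t,x_{1s})|\le C\sum_j|a_j|c_{t-s+j}$, which is summable in $t-s$.

Bounded functions of finitely many shocks satisfy the condition on $w$. So does the rule
$$W_t=\max\Big(0,\ w_0+\sum_{j\ge0}\beta_j'\varepsilon_{t-j}+\sum_{j\ge0}\pi_jW_{t-j}\Big),\qquad \sum|\beta_j|<\infty,\quad \sum|\pi_j|<1 .$$
Iterating this contraction gives $c(z)=\sum|\beta_j|z^j/(1-\sum|\pi_j|z^j)$. $\square$

**Lemma 4 (Bilinear forms).** Let $U_t$ and $V_t$ be centred elements of a weakly dependent process. For every finitely supported array $\beta_{st}$,
$$\operatorname{Var}\Big(\sum_{s,t}\beta_{st}U_sV_t\Big)\le C\sum_{s,t}\beta_{st}^2 .$$

**Proof.** Weak dependence makes the autocovariances and fourth cumulants absolutely summable (Andrews, 1991, Lemma 1). The covariance of $U_sV_t$ and $U_{s'}V_{t'}$ is a fourth cumulant plus two products of covariances. Its absolute value, summed over $(s',t')$, is therefore at most $C$. The claim follows from $2|\beta_{st}\beta_{s't'}|\le\beta_{st}^2+\beta_{s't'}^2$. $\square$

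**Proof of Theorem 4.** With $\delta=\tau-\tau'$, equation (1) gives
$$n\hat\mu_i(\tau')=\sum_{t\in I_i}G^0_t\hat Z_t+\sum_{j\ge0}\delta_j\sum_{t\in I_i}W_{t-j}\hat Z_t+\sum_{j\ge1}\tau'_jH_{ij},\qquad H_{ij}=\sum_{t\in I_i,\,t\le j}W_{t-j}\hat Z_t. \tag{10}$$
The terms $H_{ij}$ involve only values of the policy before the sample. Also $\mathbb E\|\hat Z_t\|_*^4\le C$.

*Step 1 (sample covariances).* Let $U_t$ be any lag of a variable that is jointly weakly dependent with $x_t$. Let $n'\ge n-2h-1$ be the number of dates in $I_i$ at which $Z_{t,h}$ is observed. With both variables centred at their population means, and sums on the right over those dates,
$$\sum_{t\in I_i}U_t\hat Z_{t,h}=\sum U_tZ_{t,h}-\frac1{n'}\sum U_t\sum Z_{t,h},$$
which is read as zero if $n'=0$. By Lemma 4, the first term has mean $n'\operatorname{Cov}(U_t,Z_{t,h})$ and variance at most $Cn$, and the second is bounded in $L^2$. Hence
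$$\mathbb E\Big|\sum_{t\in I_i}U_t\hat Z_{t,h}-n\operatorname{Cov}(U_t,Z_{t,h})\Big|^2\le Cn+C(1+h)^2|\operatorname{Cov}(U_t,Z_{t,h})|^2 . \tag{11}$$
Multiplying by $(1+h)^{-2}$ and summing, the error has expected squared norm at most $Cn$, uniformly in the lag.

*Step 2 (coverage).* Take any sequence of admissible policies and effects, and set $\tau'=\tau$. The second term of (10) vanishes. The third has expected norm at most $C\sum_jj|\tau_j|\le CB$. Therefore
$$\sqrt n\,\hat\mu_i(\tau)=n^{-1/2}\sum_{t\in I_i}G^0_t\hat Z_t+o_p(1),$$
and the leading term does not involve the policy.

By Lemma 1, the centred products $G^0_tZ_{t,h}$ have mean zero. Any finite collection of them is strictly stationary and strong mixing, with moments of order $2\beta$ and $\sum_j\alpha_j^{1-1/\beta}<\infty$, so it obeys the central limit theorem (Ibragimov, 1962). Deleting $\lfloor\sqrt n\rfloor$ dates at the end of each block has a negligible effect and shows, by mixing, that the limits are independent across blocks. By (11), the coordinates $h>H$ contribute at most $C/H$ to the expected squared norm. So $(\sqrt n\hat\mu_i(\tau))_{i\le q}$ converges in law, in the Hilbert space of the norm $\|\cdot\|_*$, to i.i.d. centred Gaussian elements $X_i$ with non-zero covariance.

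For sign vectors $s\ne\pm s'$,
$$\Big\|\sum s_iX_i\Big\|_*^2-\Big\|\sum s_i'X_i\Big\|_*^2=4\Big\langle\sum_{s_i=s_i'}s_iX_i,\ \sum_{s_i\ne s_i'}s_iX_i\Big\rangle_* .$$
The two sums are independent Gaussian elements with proportional non-zero covariances, so their inner product is almost surely non-zero. The $2^{q-1}$ norms thus have no ties, and their joint law is invariant under the group of sign changes. The rank of $\|\sum X_i\|_*$ among them is uniform. The continuous mapping theorem gives $\mathbb P(\hat p(\tau)\le\alpha)\to\alpha$ along every sequence, which proves (a).

*Step 3 (accepted candidates nearly solve the system).* This step does not use Assumption 5. Let $(W,G^0,x)$ be weakly dependent, and let $E_{ij}$ be the error of Step 1 for $U_t=W_{t-j}$. Then $\mathbb E\|E_{ij}\|_*^2\le Cn$ and $\mathbb E\|H_{ij}\|_*^2\le C\min(j,T)^2$. By the definition of $\mathcal T$ and the Cauchy–Schwarz inequality,
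$$\sup_{\tau'\in\mathcal T}\Big\|\sum_j(\delta_jE_{ij}+\tau_j'H_{ij})\Big\|_*\le 2B\Big(\sum_j\frac{\|E_{ij}\|_*^2}{(1+j)^2}\Big)^{1/2}+B\Big(\sum_j\frac{\|H_{ij}\|_*^2}{(1+j)^2}\Big)^{1/2}=O_p(T^{1/2}).$$
Together with Step 1 for $G^0_t$, this gives
$$E_T=\sup_{\tau'\in\mathcal T}\sum_i\|\hat\mu_i(\tau')-(m-A\tau')\|_*=O_p(T^{-1/2}).$$
If $\tau'\in\mathcal C_T$, then $\hat p(\tau')>2^{1-q}$, so a non-constant sign vector satisfies the inequality that defines $\hat p$. For that vector $|\sum s_i|\le q-2$, and hence
$$(q-2)\|m-A\tau'\|_*+E_T\ \ge\ q\|m-A\tau'\|_*-E_T .$$
It follows that
$$\sup_{\tau'\in\mathcal C_T}\|m-A\tau'\|_*\le E_T. \tag{12}$$

*Step 4 (inversion).* The covariance inequality for mixing processes gives the summability required in Lemma 2(d). For $\delta\in\ell^1_+$, Lemma 2(c) shows that $\delta^\circ=\delta-RA_k\delta$ belongs to $\ker A_k$. This space is finite-dimensional and contains $\ker A$, so the distance from $\delta^\circ$ to $\ker A$ is at most $C\|A\delta^\circ\|_*$. Since $A$ and $R$ are bounded, the distance from $\delta$ to $\ker A$ is at most
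$$\|RA_k\delta\|_*+C\|A\delta-ARA_k\delta\|_*\le C\|A\delta\|_* .$$
Under Assumption 5, $A(\tau-\tau')=m-A\tau'$, and (12) proves (b).

*Step 5 (estimated weights).* Replacing $b$ with $\hat b$ changes $\hat\mu_i(\tau')$ by $\sum_k(b_k-\hat b_k)\,n^{-1}\sum_{t\in I_i}Y^0_{kt}\hat Z_t$, which does not depend on $\tau'$. Because the instruments are demeaned, $\sum_tY^0_{kt}\hat Z_{t,h}=\sum_{s,t\in I_i}\beta_{st}x_{ks}Z_{t,h}$ with $|\beta_{st}|\le1$. This form has mean $O(n)$ and, by Lemma 4, variance $O(n^2)$, uniformly in $h$. The change is thus $O_p(|\hat b-b|)=o_p(T^{-1/2})$, and Steps 2 and 3 are unaffected. $\square$

**Proof of Proposition 2.** By Lemma 2(c), $A$ is a bijection of $\ell^1_+$ with bounded inverse $R$. The identified set is $\{Rm-Ry:|y_h|\le\epsilon_h\text{ for all }h\}$. It is convex, and coordinate $j$ attains its extremes at $y_h=\pm\epsilon_h\operatorname{sign}R_{jh}$. $\square$

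**Proof of Proposition 3.** Cumulants add over independent processes, and Gaussian third cumulants vanish. In the notation of Lemma 3,
$$\operatorname{cum}(G^0_0,x_{1,-j},S_M)=\operatorname{cum}(\tilde\nu_0,\Delta\nu_{-j},V_M)\to0 .$$
The limit of the left side is the long-run covariance that defines $\Omega_j$ for $G^0$. By (1), $\Omega^G_j=\sum_{i=0}^{\bar h}\tau_i\Omega^W_{j-i}$.

Each product that defines $\Omega^U_j$ is jointly weakly dependent with $x_{1t}$. With known means, its Bartlett estimator has bias $O(M^{-1})$, by the covariance inequality, and variance $O(M/T)$, by Lemma 4. Estimating the means adds $O_p(T^{-1/2}+M/T)$. Finitely many $\hat\Omega^U_j$ enter the regression, each with error $O_p(T^{-1/3})$, and the rank condition completes the proof. $\square$

**Proof of Proposition 4.** Part (a) combines Lemma 1 with the description of the range in Lemma 2(c). In (b), the level follows from Theorem 4(a). The set $\mathcal T$ is compact in $\ell^1$, so under the alternative $\inf_{\mathcal T}\|m-A\tau'\|_*>0$. By (12), $\mathcal C_T$ is then empty with probability approaching one. $\square$

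**Proof of Theorem 5.** (a) By (5), applied to $U=\delta(L)W$, the candidate $\tau-\delta$ satisfies Assumption 5 if and only if $(A\delta)_h$ is constant in $h$. Since $A\delta$ is summable, this means $A\delta=0$. The results on $\ker A$ use only the law of $(W,x)$.

(b) The autocovariance matrices $\sum_i\lambda_i\lambda_i'\operatorname{Cov}(f_{it},f_{i,t-h})$ are even in $h$. The same is then true of the cross-covariances of any two linear combinations of $(\Delta Y^1_t(0),x_t')'$.

(c) Lemma 3 applies to $\Delta G^0_t$ and to $\Delta G^0_t+(1-L)\delta(L)W_t$. Repeat the proof of Theorem 3(b) with $(1-z)\delta$, which is non-zero whenever $\delta$ is.

(d) Steps 1 to 3 of the proof of Theorem 4 apply to the changes, with Assumption 5 giving the zero mean directly. They yield the coverage. By (5), they also yield $\|y\|_*=O_p(T^{-1/2})$ uniformly over $\mathcal C_T$, where $y_h=(A\delta)_h-(A\delta)_{h-1}$ for $h\ge1$ and $\delta=\tau-\tau'$.

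If $\tau$ is identified and the length is bounded, $\delta\mapsto y$ is an injective linear map on a finite-dimensional space, and the rate follows.

If $\kappa_k\ge1$, let $\tilde y=(1-z)(A_k\delta+JA_k\delta)$, which is the odd extension of component $k$ of $y$. With $f=z^{\kappa_k}g\delta$, equation (6) gives
$$\tilde y/\rho=(1-z)f+(1-z)Jf .$$
The first term on the right has only positive powers of $z$ and the second only negative powers. Hence $(1-z)\delta=z^{-\kappa_k}g^{-1}P[\tilde y/\rho]$, and Lemma 2(d) gives $\|(1-z)\delta\|_*\le C\|y\|_*$. Each $\delta_h$ is the sum of the first $h+1$ coefficients of $(1-z)\delta$. $\square$
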